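\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Ms}{\mathcal{M}_s}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2}}
\DeclareMathOperator*{\esslim}{ess\,lim}

\begin{document}

\title{\bf A Short Proof of the Widder Theory\\ for the Fractional Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonforte, Sire and V\'azquez proved that the nonnegative very weak solutions of $\partial_tu+(-\Delta)^su=0$ in $\RN$, $0<s<1$, correspond bijectively to the nonnegative Radon measures that integrate $(1+|x|)^{-N-2s}$. We give a short, self-contained proof, which includes their bound on the initial trace and their uniqueness theorem for signed data. The main step is one exchange of the order of integration. We need no dual problem, no cutoff functions, no compactness argument and no pointwise bounds on the heat kernel.
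\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper deals with existence, initial traces and uniqueness for the fractional heat equation
\begin{equation}\label{FHE}
\partial_tu+(-\Delta)^su=0\qquad\text{in }Q_T=(0,T)\times\RN,
\end{equation}
where $N\ge1$, $0<s<1$ and $0<T\le\infty$. We write $L=(-\Delta)^s$, that is,
\begin{equation}\label{defL}
Lf(x)=\frac{c_{N,s}}2\int_{\RN}\frac{2f(x)-f(x+z)-f(x-z)}{|z|^{N+2s}}\rd z,
\end{equation}
with the normalization $c_{N,s}\int(1-\cos\xi\cdot z)|z|^{-N-2s}\rd z=|\xi|^{2s}$. Let $\Ms$ be the space of Radon measures such that
\[
\int_{\RN}(1+|x|)^{-N-2s}\rd|\mu|(x)<\infty,
\]
and let $\Ms^+$ be its nonnegative cone. The main theorem of Bonforte, Sire and V\'azquez \cite{BSV} says that convolution with the fractional heat kernel,
\begin{equation}\label{RF}
U(t,x)=P_t*\mu(x)=\int_{\RN}P_t(x-y)\rd\mu(y),
\end{equation}
maps $\Ms^+$ bijectively onto the set of nonnegative very weak solutions, and that the inverse map is the initial trace. Our purpose is to simplify the proof.

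The model for such results is Widder's theorem on the classical heat equation \cite{W}. For \eqref{FHE}, Barrios, Peral, Soria and Valdinoci \cite{BPSV} proved uniqueness of weak solutions and the representation of nonnegative strong solutions. Initial traces were obtained by Bonforte and V\'azquez \cite{BV}, and the theory for measure data was completed in \cite{BSV}. Related uniqueness theorems are in \cite{PV} for weighted Lebesgue spaces and in \cite{PQR} for anisotropic stable operators.

The proof in \cite{BSV} has three separate parts. Existence rests on the pointwise kernel bounds of \cite{BG}. Traces come from an a priori weighted estimate, obtained by approximating the weight with test functions, followed by weak compactness and a comparison of subsequences. Uniqueness is proved by duality, with a solution of the backward problem that is cut off in space and in time. The spatial cutoff produces a nonlocal error term, for which \cite{BSV} refers to \cite[Section 2]{BPSV}. There it is estimated on five regions of $\RN\times\RN$, with separate arguments for $s<1/2$ and $s\ge1/2$. The most recent complete treatment that we know, by Gonz\'alvez, Quir\'os, Soria and Vondra\v cek \cite{GQSV}, covers many other L\'evy operators. It also relies on pointwise comparison of the heat kernel with the L\'evy kernel. It proves in turn uniqueness for a second weak formulation, the passage between the two formulations, a weighted bound, and the existence of traces.

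Our argument starts from a symmetry. Once tested against a function $\varphi(x)$ and integrated in time, the equation for a solution $u$ and the equation for the kernel have the same form. If we integrate the first against the kernel, or the second against $u$, we get the same multiple integral, and its two values give $u=P_t*\mu$. This is Lemma \ref{lem.key}. The equation for $u$ is only ever tested with translates of $\varphi$, so nothing has to be truncated. Moreover, the lemma assumes no growth condition on $\mu$. The growth condition and the weighted estimate therefore follow from the formula and need no proof of their own.

\medskip
\noindent{\sc Organization.} After the preliminaries of Section \ref{sec.prelim}, we prove the three parts of the main theorem. They carry the same numbers as in \cite{BSV}.
\begin{itemize}
\item Existence, Theorem \ref{thm.exist}: for $\mu\in\Ms^+$, formula \eqref{RF} defines a solution with trace $\mu$.
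\item Initial traces, Theorem \ref{thm.trace}: a nonnegative solution has exactly one trace, which lies in $\Ms^+$ and is controlled by the solution at later times.
\item Uniqueness, Theorem \ref{thm.uniq}: a nonnegative solution is recovered from its trace by \eqref{RF}.
\end{itemize}
Sections \ref{sec.reg} and \ref{sec.signed} add smoothness and the case of signed data. The Appendix proves the one estimate on $L$ that we need.

\medskip
\noindent{\sc Notations.} Integrals with no indicated domain are over $\RN$, and $*$ is convolution in space. We put $u(t)=u(t,\cdot)$ and $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\rd x$. The constant $C$ may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\section{Preliminaries and definitions}\label{sec.prelim}

\noindent{\sc The kernel.} For $t>0$, the kernel is defined by $\widehat{P_t}(\xi)=e^{-t|\xi|^{2s}}$. It is even and continuous, and $P_t(x)=t^{-N/2s}P_1(t^{-1/2s}x)$. The only fact about it that we take from the literature is classical: \emph{$P_t\ge0$ and $\int P_t\rd x=1$}. Indeed, $P_t$ is the density of the isotropic $2s$-stable law, see \cite{BG}. We let $P_0*$ be the identity. If $g$ is bounded and continuous, then
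\begin{equation}\label{cont}
P_t*g(y)=\int P_1(z)\,g(y-t^{1/2s}z)\rd z\quad\text{is continuous on }[0,\infty)\times\RN,
\end{equation}
by dominated convergence.

\medskip
\noindent{\sc The weight.} To obtain the same constants as \cite{BSV}, we use the weight of \cite{BV,BSV}:
\[
\Phi=q^{-(N+2s)/8},\qquad q(x)=1+(|x|^2-1)_+^4 .
\]
Since $q\in C^2$, $q\asymp(1+|x|)^8$ and $|Dq|+|D^2q|\le Cq$, we have
\[
\Phi\in C^2(\RN),\qquad \Phi\asymp(1+|x|)^{-N-2s},\qquad |D^2\Phi|\le C\Phi .
\]
Any weight with these three properties would serve. We write $\|f\|_\Phi=\int|f|\Phi\rd x$ and $\|\mu\|_\Phi=\int\Phi\rd|\mu|$, so that $\mu\in\Ms$ means $\|\mu\|_\Phi<\infty$.

Let $X$ be the space of $f\in C^2(\RN)$ with $\|f\|_X=\sup\,(|f|+|D^2f|)/\Phi<\infty$. It contains $\Phi$ and the Schwartz functions. Lemma \ref{lem.L} in the Appendix shows that, for $f\in X$,
\begin{equation}\label{Lf}
Lf\text{ is continuous},\qquad |Lf|\le C\|f\|_X\,\Phi,\qquad \widehat{Lf}=|\xi|^{2s}\widehat f .
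\end{equation}
In particular $c_1:=\sup|L\Phi|/\Phi$ is finite.

\begin{lem}\label{lem.kernel}
For $f\in X$ and $t\ge0$ we have, everywhere in $\RN$,
\begin{equation}\label{eqP}
P_t*f+\int_0^tP_a*Lf\rd a=f .
\end{equation}
Moreover,
\begin{equation}\label{PPhi}
P_t*\Phi\le e^{c_1|t-\tau|}\,P_\tau*\Phi\qquad\text{for all }t,\tau\ge0,
\end{equation}
and every nonnegative Radon measure $\mu$ satisfies, with infinite values allowed,
\begin{equation}\label{Pmu}
\|P_t*\mu\|_\Phi\le e^{c_1|t-\tau|}\,\|P_\tau*\mu\|_\Phi\qquad\text{for all }t,\tau\ge0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{cont} and \eqref{Lf}, both sides of \eqref{eqP} are continuous and integrable. Their Fourier transforms agree, since $e^{-tm}+\int_0^tme^{-am}\rd a=1$ for $m=|\xi|^{2s}$. Taking $f=\Phi$, we see that $P_t*\Phi>0$ is $C^1$ in $t$, with
\[
|\partial_t(P_t*\Phi)|=|P_t*L\Phi|\le c_1\,P_t*\Phi .
\]
This gives \eqref{PPhi}. Finally, $\|P_t*\mu\|_\Phi=\int P_t*\Phi\rd\mu$ by Tonelli's theorem and the evenness of $P_t$, and \eqref{Pmu} follows.
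\end{proof}

The notions of solution and trace are those of \cite{BSV}.

\begin{defn}\label{def.sol}
A measurable function $u$ on $Q_T$ is a \emph{very weak solution} of \eqref{FHE} if $\|u(t)\|_\Phi$ is locally integrable on $(0,T)$ and
\begin{equation}\label{weak}
\int_0^T\!\!\int u\,(\partial_t\psi-L\psi)\rd x\rd t=0\qquad\text{for all }\psi\in C_c^\infty(Q_T).
\end{equation}
A Radon measure $\mu$ is the \emph{initial trace} of $u$ if
\begin{equation}\label{trace}
\esslim_{t\to0^+}\int u(t)\,\varphi\rd x=\int\varphi\rd\mu\qquad\text{for all }\varphi\in C_c(\RN).
\end{equation}
\end{defn}

It is equivalent to require \eqref{weak} only for $\psi\ge0$, since every test function is a difference of two nonnegative ones. We say that $u$ is \emph{integrable up to $t=0$} if $\int_0^t\|u(\tau)\|_\Phi\rd\tau<\infty$ for all $t<T$. For nonnegative solutions this property will be proved, not assumed.

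\section{Existence by the representation formula}

\begin{thm}[Existence]\label{thm.exist}
Let $\mu\in\Ms^+$. Then $U(t)=P_t*\mu$ is a nonnegative very weak solution in $Q_\infty$ with initial trace $\mu$, and $\|U(t)\|_\Phi\le e^{c_1t}\|\mu\|_\Phi$. Moreover, \eqref{trace} holds as an ordinary limit for every continuous $\varphi$ with $|\varphi|\le C\Phi$.
\end{thm}

\begin{proof}
The bound is \eqref{Pmu} with $\tau=0$. If $g$ is continuous and $|g|\le C\Phi$, then \eqref{PPhi} and Fubini's theorem give
\begin{equation}\label{adj}
P_t*|g|\le Ce^{c_1t}\Phi,\qquad \int U(t)\,g\rd x=\int P_t*g\rd\mu .
\end{equation}
By \eqref{cont} and dominated convergence, the last integral is continuous in $t\in[0,\infty)$. This proves the statements on the trace.

Now let $\psi\in C_c^\infty(Q_\infty)$. By \eqref{Lf}, $|\partial_t\psi-L\psi|\le C\Phi$ uniformly in $t$. By \eqref{eqP}, the function $(a,b)\mapsto P_a*\psi(b)$ has the continuous partial derivatives $-P_a*L\psi(b)$ and $P_a*\partial_t\psi(b)$. Hence \eqref{adj}, Fubini's theorem and the chain rule yield
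\[
\int_0^\infty\!\!\int U\,(\partial_t\psi-L\psi)\rd x\rd t=\int\!\!\int_0^\infty\partial_t\big[P_t*\psi(t)\big]\rd t\rd\mu=0 .\qedhere
\]
\end{proof}

\section{Initial traces of nonnegative solutions}

\begin{thm}[Initial traces]\label{thm.trace}
Let $u$ be a nonnegative very weak solution in $Q_T$. Then $u$ is integrable up to $t=0$ and has a unique initial trace $\mu$. This measure belongs to $\Ms^+$, and
\begin{equation}\label{tracebound}
\|\mu\|_\Phi\le e^{c_1t}\,\|u(t)\|_\Phi\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{thm}

The exceptional times are removed in Section \ref{sec.uniq}. Both this theorem and uniqueness come from the next lemma. Note that \eqref{equ} has the same form as \eqref{eqP}.

\begin{lem}[Representation]\label{lem.key}
Let $u$ be a very weak solution in $Q_T$, of any sign, that is integrable up to $t=0$.
\begin{itemize}
\item[\rm(i)] For every $\varphi\in C_c^\infty(\RN)$ the limit $\ell(\varphi)=\esslim_{t\to0^+}\int u(t)\varphi\rd y$ exists, and
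\begin{equation}\label{equ}
\int u(\tau)\,\varphi\rd y+\int_0^\tau\!\!\int u(b)\,L\varphi\rd y\rd b=\ell(\varphi)\qquad\text{for a.e. }\tau\in(0,T).
\end{equation}
\item[\rm(ii)] Suppose that $\ell(\varphi)=\int\varphi\rd\mu$ for all such $\varphi$, where $\mu$ is a nonnegative Radon measure of arbitrary growth. Then $u(t,x)=P_t*\mu(x)$ a.e. in $Q_T$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Taking $\psi=\eta(t)\varphi(y)$ in \eqref{weak} shows that $\int u(t)\varphi\rd y$ has the distributional derivative $-\int u(t)L\varphi\rd y$ on $(0,T)$. This derivative is integrable near $t=0$, because $|L\varphi|\le C\Phi$. So the left side of \eqref{equ} is a.e. equal to a constant, and letting $\tau\to0$ identifies the constant as the stated limit.

\smallskip
(ii) Fix $t\in(0,T)$ and $0\le\varphi\in C_c^\infty(\RN)$. We compute in two ways the integral
\[
I=\int\!\!\int_0^tP_a(x)\left[\int u(t-a,y)\,\varphi(y-x)\rd y+\int_0^{t-a}\!\!\int u(b,y)\,L\varphi(y-x)\rd y\rd b\right]\rd a\rd x .
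\]
Both of its terms converge absolutely. Indeed, $P_a*(|\varphi|+|L\varphi|)\le Ce^{c_1t}\Phi$ for $a\le t$, by \eqref{Lf} and \eqref{PPhi}. So, with absolute values inside, their sum is at most
\[
Ce^{c_1t}(1+t)\int_0^t\|u(b)\|_\Phi\rd b<\infty .
\]

\step{1}{The equation for $u$.} For each $x$, apply \eqref{equ} to the test function $\varphi(\cdot-x)$, with $\tau=t-a$. Since $L$ commutes with translations, the bracket equals $\int\varphi(y-x)\rd\mu(y)$ for a.e. $a$. By Tonelli's theorem and the evenness of $P_a$,
\[
I=\int_0^t\!\!\int P_a*\varphi\rd\mu\rd a=\int_0^t\!\!\int(P_a*\mu)\,\varphi\rd y\rd a .
\]

\step{2}{The equation for the kernel.} Put $b=t-a$ in the first term of $I$. In the second term, $(a,b)$ ranges over the triangle $a,b>0$, $a+b<t$. Integrating in $(b,y)$ last, we get
\[
I=\int_0^t\!\!\int u(b,y)\left[P_{t-b}*\varphi(y)+\int_0^{t-b}P_a*L\varphi(y)\rd a\right]\rd y\rd b=\int_0^t\!\!\int u(b)\,\varphi\rd y\rd b,
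\]
because this bracket equals $\varphi(y)$ by \eqref{eqP}.

\smallskip
The two values of $I$ agree for all $t$ and $\varphi$. Thus $U(t)=P_t*\mu$ is locally integrable in $Q_T$, and $u-U$ has zero integral against every product $\mathbf 1_{(t_1,t_2)}(t)\,\varphi(y)$ with $0<t_1<t_2<T$. Hence $u=U$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.trace}]
We first assume integrability up to $t=0$, and then show that it always holds.

\step{1}{Solutions that are integrable up to $t=0$.} Since $u\ge0$, the linear functional $\ell$ of Lemma \ref{lem.key}(i) is nonnegative on nonnegative test functions. By the Riesz representation theorem it is given by a Radon measure $\mu\ge0$, and Lemma \ref{lem.key}(ii) gives $u=P_t*\mu$ a.e. By \eqref{Pmu},
\[
\|\mu\|_\Phi\le e^{c_1t}\|P_t*\mu\|_\Phi=e^{c_1t}\|u(t)\|_\Phi<\infty\qquad\text{for a.e. }t\in(0,T).
\]
This proves \eqref{tracebound} and $\mu\in\Ms^+$. Theorem \ref{thm.exist} now gives \eqref{trace} for all $\varphi\in C_c(\RN)$. The trace is unique because \eqref{trace} prescribes its integral against each such $\varphi$.

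\step{2}{General nonnegative solutions.} For $0<\varepsilon<T$, the translate $u(\varepsilon+\cdot)$ is a nonnegative very weak solution in $Q_{T-\varepsilon}$, and it is integrable up to $t=0$ by Definition \ref{def.sol}. By Step 1 it equals $P_t*\mu_\varepsilon$ a.e., for some $\mu_\varepsilon\in\Ms^+$. So \eqref{Pmu} shows that, outside a null set of times, $e^{c_1t}\|u(t)\|_\Phi$ is finite and nondecreasing on $(\varepsilon,T)$. Taking $\varepsilon=1/n$, we get the same property on $(0,T)$. Therefore $\|u(t)\|_\Phi$ is essentially bounded near $t=0$, and Step 1 applies to $u$ itself.
\end{proof}

\section{Uniqueness in the optimal class}\label{sec.uniq}

\begin{thm}[Uniqueness]\label{thm.uniq}
A nonnegative very weak solution in $Q_T$ with initial trace $\mu$ equals $P_t*\mu$ a.e. Consequently, \eqref{RF} is a bijection from $\Ms^+$ onto the set of nonnegative very weak solutions, and its inverse is the initial trace.
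\end{thm}

\begin{proof}
The solution is integrable up to $t=0$ by Theorem \ref{thm.trace}, so Lemma \ref{lem.key}(ii) applies. The second statement follows from the first and Theorems \ref{thm.exist} and \ref{thm.trace}.
\end{proof}

In particular the class $\Ms^+$ is optimal: a measure outside it is not the trace of any nonnegative solution, however small $T$ is.

Definition \ref{def.sol} determines $u$ only almost everywhere, so its value at a given time has to be fixed by continuity. By \eqref{adj}, $P_t*\mu$ is the representative for which $t\mapsto\int u(t)\varphi\rd x$ is continuous for every $\varphi\in C_c(\RN)$. For this representative, \eqref{Pmu} gives \eqref{tracebound} at every time, including $t=T$ when $T<\infty$:
\[
\int\Phi\rd\mu\le e^{c_1T}\,\|u(T)\|_\Phi .
\]
This is the bound of \cite[Theorem 4.1]{BSV}, with the same constant. Likewise, \eqref{Pmu} becomes the weighted estimate of \cite[Lemma 4.2]{BSV}.

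\medskip
\noindent{\bf Historical note.} The principle behind Lemma \ref{lem.key} is old. If $H$ is a convolution operator with fundamental solution $E$, then $u=(E*H)*u=E*(H*u)$ whenever the convolutions are associative, see Schwartz \cite{S}. Its counterpart in semigroup theory is the uniqueness of weak and mild solutions, which is also proved by first integrating in time, see \cite{Ball} and \cite[Section II.6]{EN}. For L\'evy operators, Grzywny and Kwa\'snicki \cite{GK} use associativity arguments to prove Liouville theorems, and they show that such arguments can fail without further hypotheses. The weight $\Phi$ comes from \cite{BV}, and the passage from $|L\Phi|\le c_1\Phi$ to \eqref{PPhi} is the usual Lyapunov function argument for Markov semigroups. Time translations were used to obtain weighted integrability in \cite[Section 3]{BPSV}, for strong solutions and by way of a maximum principle. Our contribution is to notice that \eqref{PPhi} alone justifies associativity in the whole optimal class, and that the rest of the theory then follows.

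\section{Regularity for positive times}\label{sec.reg}

Smoothness was not needed above. We include it because it accompanies the existence theorem in \cite{BSV}. It follows from Lemma \ref{lem.kernel} by the standard splitting into low and high frequencies.

\begin{prop}
If $\mu\in\Ms$, the integral \eqref{RF} converges at every point of $Q_\infty$, and $U\in C^\infty(Q_\infty)$.
\end{prop}

\begin{proof}
Choose a real Schwartz function $\chi$ with $\widehat\chi=1$ near the origin, and write $P_t=P_t*\chi+R_t$. Since $\widehat{R_t}=(1-\widehat\chi)e^{-t|\xi|^{2s}}$, the map $t\mapsto R_t$ is smooth from $(0,\infty)$ into the Schwartz space.

Consider the class of smooth functions whose derivatives of every order $\ge0$ are $O(\Phi)$. On this class $L$ commutes with derivatives, so by \eqref{Lf} it maps the class into itself. Hence \eqref{eqP} and \eqref{PPhi} give
\[
\big|\partial_t^kD^\alpha(P_t*\chi)\big|=\big|P_t*(-L)^kD^\alpha\chi\big|\le C_{k,\alpha}\,e^{c_1t}\,\Phi .
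\]
Thus each derivative of $P_t(x)$ in $(t,x)$ is $O(\Phi)$, locally uniformly in $t>0$. Since $\Phi(x-y)\le C(1+|x|)^{N+2s}\Phi(y)$, the integral \eqref{RF} converges and may be differentiated under the integral sign any number of times.
\end{proof}

\section{Solutions that change sign}\label{sec.signed}

In \cite[Section 2]{BSV}, integrability up to $t=0$ is part of the definition of a solution with given initial data. The following statement is therefore \cite[Theorem 9.1]{BSV}.

\begin{thm}\label{thm.signed}
For each $\mu\in\Ms$ there is exactly one very weak solution in $Q_T$ that is integrable up to $t=0$ and has initial trace $\mu$. It is given by \eqref{RF}.
\end{thm}

\begin{proof}
By Theorem \ref{thm.exist}, $U=P_t*\mu^+-P_t*\mu^-$ has these properties. If $u$ has them too, then Lemma \ref{lem.key}(ii) applies to $u-U$ with the zero measure, and so $u=U$ a.e.
\end{proof}

\section{Comments}

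\noindent$\bullet$ {\bf Other kernels.} Replace $c_{N,s}|z|^{-N-2s}$ in \eqref{defL} by an even measurable kernel $K(z)\asymp|z|^{-N-2s}$, a case covered by \cite{GQSV}. The symbol becomes $m(\xi)=\int(1-\cos\xi\cdot z)K(z)\rd z\asymp|\xi|^{2s}$, and $e^{-tm}$ is the Fourier transform of an even probability density by the L\'evy--Khintchine theorem. We used self-similarity only for the continuity in \eqref{cont}, which now follows from L\'evy's continuity theorem. The proofs of Theorems \ref{thm.exist}, \ref{thm.trace}, \ref{thm.uniq} and \ref{thm.signed} then apply with $m$ in place of $|\xi|^{2s}$.

\medskip
\noindent$\bullet$ {\bf Scope.} Lemma \ref{lem.key} depends on linearity and translation invariance, so it does not replace the method of \cite{BV} for nonlinear equations. The further topics of \cite{BSV}, such as pointwise estimates and Harnack inequalities, take \eqref{RF} as their starting point, and we do not revisit them.

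\section{Appendix}

We prove \eqref{Lf}. The decay estimate is a variant of \cite[Lemma 2.1]{BV}.

\begin{lem}\label{lem.L}
If $f\in X$, then $Lf$ is continuous, $|Lf|\le C(N,s)\|f\|_X\Phi$, and $\widehat{Lf}=|\xi|^{2s}\widehat f$.
\end{lem}

\begin{proof}
Let $\omega(x)=(1+|x|)^{-N-2s}$, so that $\omega\asymp\Phi$. One of $|z|$ and $|x-z|$ is at least $|x|/2$, hence
\[
\omega(z)\,\omega(x-z)\le2^{N+2s}\,\omega(x)\,\big(\omega(z)+\omega(x-z)\big).
\]
Integrating in $z$ gives $\omega*\omega\le C\omega$.

Assume $\|f\|_X\le1$ and put $\delta(x,z)=2f(x)-f(x+z)-f(x-z)$. For $|z|\le1$, Taylor's formula gives $|\delta(x,z)|\le C|z|^2\omega(x)$. For $|z|>1$ we use $|f|\le C\omega$ and $|z|^{-N-2s}\le C\omega(z)$. Therefore
\[
\int\frac{|\delta(x,z)|}{|z|^{N+2s}}\rd z\le C\omega(x)+C\,\omega*\omega(x)\le C\Phi(x),
\]
which is the bound on $Lf$. Since $\Phi$ is integrable, we may take the Fourier transform of \eqref{defL} under the integral sign. The transform of $\delta(\cdot,z)$ is $2(1-\cos\xi\cdot z)\widehat f(\xi)$, so $\widehat{Lf}=|\xi|^{2s}\widehat f$. Finally, $Lf$ is continuous by dominated convergence, because $|\delta(x,z)|\le C\min\{1,|z|^2\}$.
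\end{proof}

\noindent{\bf Keywords.} Fractional heat equation, Widder theorem, very weak solutions, initial trace, uniqueness.

\smallskip
\noindent{\sc Mathematics Subject Classification.} 35R11, 35A01, 35A02, 35C15.

\end{document}
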